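\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\t{\theta}
\def\g{\gamma}
\def\l{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp constants for Riesz transforms on Cantor sets]
{Sharp constants for Riesz transforms\\ and Riesz capacities on Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the natural probability measure on a corner Cantor set in $\R^d$, and let $0<s<d$. The $L^2$-norm of the Riesz transform $R^s_\mu$, the norm of the Riesz operator and the Riesz capacities of the set are known up to multiplicative constants when the set is separated or regularized. We remove both restrictions and find the sharp constants. If no single generation dominates, then $R^s_\mu$ is almost Gaussian, the operator norm is almost $\sqrt{1+1/d}\,\|R^s_\mu\|_2$, and both capacities $\g_s$, $\g_{s,+}$ are almost $\sqrt d/(\omega_d\|R^s_\mu\|_2)$. Here $\omega_d$ is the value at the origin of the solution of $\Delta w=w^3$ in the unit ball which blows up on the sphere. All three statements come with power error terms.
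\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$, a number $s\in(0,d)$, and lengths $\s_0,\dots,\s_n>0$ with
\begin{equation}\label{f11}
2\s_{j+1}\le\s_j,\qquad 0\le j<n.
\end{equation}
Start from the cube $[0,\s_0]^d$, and obtain generation $j+1$ by replacing each cube of generation $j$ with its $2^d$ corner cubes of side $\s_{j+1}$. Different cubes may touch. The union $E_n$ of the cubes of generation $n$ is called a {\it corner Cantor set}. Let $\mu$ be the normalized Lebesgue measure on $E_n$, let $\|\cdot\|_p$ be the norm in $L^p(\mu)$, and put
$$
\t_j=\frac{2^{-dj}}{\s_j^s},\qquad \Sigma=\Bigl[\sum_{j=0}^n\t_j^2\Bigr]^{1/2},\qquad
\t_*=\max_{0\le j\le n}\t_j,\qquad \e=\frac{\t_*}{\Sigma}.
$$
Thus $\e$ is small when no single generation dominates $\Sigma$. For the self-similar sets of dimension $s$ we have $\e=(n+1)^{-1/2}$.

With $K(x)=x/|x|^{s+1}$, the Riesz transform of a measure $\nu$ is $R^s_\nu(x)=\int K(y-x)\,d\nu(y)$. For a compactly supported distribution $T$ it is $R^s_T=-K*T$. We write $\pmb|\mathfrak R^s_\mu\pmb|$ for the supremum over $r>0$ of the norms of the operators
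$$
f\mapsto\int_{|y-x|>r}K(y-x)f(y)\,d\mu(y)
$$
from $L^2(\mu)$ to $L^2(\mu;\R^d)$. The capacity $\g_s(F)$ of a compact set $F$ is the supremum of $\langle T,1\rangle$ over real distributions $T$ supported on $F$ with $|R^s_T|\le1$ a.e.\ in $\R^d$. If only positive measures are admitted, one gets $\g_{s,+}(F)$.

The relations
\begin{equation}\label{f12}
\|R^s_\mu\|_2\approx\pmb|\mathfrak R^s_\mu\pmb|\approx\g_{s,+}(E_n)^{-1}\approx\g_s(E_n)^{-1}\approx\Sigma
\end{equation}
have been studied in several papers. The planar case $s=1$ was settled by Mateu, Tolsa and Verdera \cite{MTV}, following work of Mattila and Eiderman. Under the separation condition $(2+\delta)\s_{j+1}\le\s_j$, with constants depending on $\delta>0$, Mateu and Tolsa \cite{MT} treated nonincreasing $\t_j$, and Tolsa \cite{T} treated arbitrary $\t_j$. The estimates $\pmb|\mathfrak R^s_\mu\pmb|\le C\Sigma$ and $\g_{s,+}(E_n)\ge c/\Sigma$ also follow from \cite{ENV}, and Prat \cite{P2} proved that $\g_s\approx\g_{s,+}$ for all compact sets.

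Eiderman and Volberg \cite{EV} assumed only \eqref{f11}, but replaced $E_n$ by a regularized set. For that set they proved the estimates of the two norms and of $\g_{s,+}$ in \eqref{f12}, and showed that $|R^s_\mu|>c\Sigma$ on a fixed fraction of it. For general compact sets, $\g_s$ is comparable to a capacity of nonlinear potential theory if $0<s<1$ \cite{MPV} or $d-1<s<d$ \cite{RT,JNRT}, and it has a geometric description if $s=d-1$ \cite{DT}.

All these results hold up to unspecified multiplicative constants. We prove \eqref{f12} for every corner Cantor set. We then show that the ratios of its first four terms tend to explicit limits as $\e\to0$, and that these limits depend on $d$ alone.

The regularized sets of \cite{EV} are included. Indeed, replace each cube of that construction by the convex hull of the part of the final set which it contains. These hulls are the cubes of a corner construction for another sequence satisfying \eqref{f11}.

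The letters $c,C$ stand for positive constants depending only on $d$, $s$, and on the domain $G$ introduced below when it is present. The sign $\approx$ means comparability with such constants.

\section{Main results}

The first theorem extends the $L^2$ estimates of \cite{T}, \cite{EV}, and the distribution estimate of \cite{EV}, to all corner sets.

\begin{theorem}\label{th21}
For every corner Cantor set and every $p\ge2$,
$$
c\Sigma\le\|R^s_\mu\|_2\le\|R^s_\mu\|_p\le C\sqrt p\,\Sigma,\qquad \mu\{|R^s_\mu|>c\Sigma\}\ge c.
$$
\end{theorem}

The second one identifies the distribution of values and the operator norm.

\begin{theorem}\label{th22}
Let $Z$ be a standard Gaussian vector in $\R^d$. For every corner Cantor set and every convex set $V\subset\R^d$,
\begin{gather}
\biggl|\mu\Bigl\{\frac{\sqrt d\,R^s_\mu}{\|R^s_\mu\|_2}\in V\Bigr\}-\mathsf P\{Z\in V\}\biggr|\le C\e^{1/15},\label{f21}\\
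\biggl|\frac{\pmb|\mathfrak R^s_\mu\pmb|}{\|R^s_\mu\|_2}-\sqrt{1+\frac1d}\,\biggr|\le C\e^{1/6}.\label{f22}
\end{gather}
\end{theorem}

In particular, $|R^s_\mu|>\l\Sigma$ outside a set of measure $C(\l^d+\e^{1/15})$. So for small $\l$ and $\e$ the fixed fraction of \cite{EV} becomes almost the whole set.

Our principal result concerns capacity. The sharp constant depends on the norm in which $R^s_T$ is measured, and \cite{MPV}, for example, uses the maximum of the coordinates. We therefore take any bounded open convex set $G\ni0$, and define $\g_s(F;G)$, $\g_{s,+}(F;G)$ as before, with the constraint $R^s_T\in\overline G$ a.e. Let $w_G$ be the unique positive solution of
\begin{equation}\label{f23}
\Delta w=w^3\ \text{ in }G,\qquad w\to\infty\ \text{ at }\partial G
\end{equation}
(see Section 5). Let $\omega_d$ be the value of $w_G(0)$ for the unit ball.

\begin{theorem}\label{th23}
Let $\Gamma$ be either $\g_s(E_n;G)$ or $\g_{s,+}(E_n;G)$. For every corner Cantor set, $\Gamma\approx\Sigma^{-1}$ and
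\begin{equation}\label{f24}
\biggl|\,\Gamma\,\|R^s_\mu\|_2-\frac{\sqrt d}{w_G(0)}\biggr|\le C\e^{1/40}.
\end{equation}
In particular, $\g_s(E_n)\|R^s_\mu\|_2$ and $\g_{s,+}(E_n)\|R^s_\mu\|_2$ both tend to $\sqrt d/\omega_d$ as $\e\to0$.
\end{theorem}

By scaling, $\omega_d$ is the radius at which the radial solution of $\Delta w=w^3$ with $w(0)=1$ blows up. Hence $\omega_1=\sqrt2\int_1^\infty(x^4-1)^{-1/2}dx$. For $d=4$ that solution is $(1-|x|^2/8)^{-1}$, so the limit $\sqrt d/\omega_d$ equals $1/\sqrt2$.

The exponents in the error terms are not meant to be optimal. The proofs use the symmetry and homogeneity of corner sets, and they do not address the problem of describing $\g_s$ for general sets.

Here is an informal explanation of \eqref{f23}. The averages of $R^s_\mu$ over successive generations behave like a Brownian motion $W$. For a measure $h\mu$, the averages of $h$ form a martingale, and the truncated Riesz transforms $F$ obey $dF=h\,dW-d\langle h,W\rangle$. If $w$ solves \eqref{f23}, then $Y=h\,w(F)$ has drift $\frac12Y^3$, whatever $h$ is. The largest admissible mass is the one for which $Y$ blows up exactly at the last generation.

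The martingale of averages of $R^s_\mu$ was used in \cite{MT}, \cite{T}, and, for the study of principal values, in \cite{CDMV}. Other borrowed ideas are indicated where they occur. Theorems \ref{th21} and \ref{th22} are proved in Sections 3 and 4, and Theorem \ref{th23} in Sections 5 and 6. Section 7 deals with self-similar sets.

\section{Proof of Theorem \ref{th21}}

Write $E=E_n$, and continue the construction by $\s_j=2^{n-j}\s_n$ for $j>n$. This does not change $E$, and $\t_j$ decays geometrically for $j\ge n$. Let $\E_j$ be the operator of $\mu$-averaging over the cubes of generation $j$. Put $f_j=\E_jf$, $D_0=\E_0$ and $D_j=\E_j-\E_{j-1}$. We set $Rf=R^s_{f\mu}$ and $b=R1=R^s_\mu$. By antisymmetry, $b_0=0$.

A ball of radius $A\s_j$ meets at most $C(A)$ cubes of generation $j$. It follows that
\begin{equation}\label{f31}
\mu(B(x,r))\le C\t_*r^s,\qquad
\int\frac{\s_j\,d\mu(y)}{(\s_j+|x-y|)^{s+1}}\le C\pi_j\le C\t_*,
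\end{equation}
where $\pi_j=\sum_{m=0}^j2^{m-j}\t_m$ and $\pi_{-1}=0$. Since $\mu$ is a product measure, every cube $Q$ of generation $j$ satisfies
\begin{equation}\label{f32}
\mu\{x:\dist(x,\partial Q)\le2\s_{m-1}\}\le C2^{j-m}\mu(Q),\qquad m>j.
\end{equation}

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $K^{(m)}(x)=K(x)(1-\vartheta(|x|/\s_m))$, $K^{(-1)}=0$, and $K_m=K^{(m)}-K^{(m-1)}$. Then $|K_m|\le\s_m^{-s}$ and $|\nabla K_m|\le C\s_m^{-s-1}$, and for $m\ge1$ the kernel $K_m$ vanishes outside $B(0,2\s_{m-1})$. Let $R_mf(x)=\int K_m(y-x)f(y)\,d\mu(y)$, so that $R=\sum_{m\ge0}R_m$.

\begin{lemma}\label{le31}
The following operator bounds hold both in $L^2(\mu)$ and in $L^\infty(\mu)$:
\begin{align}
\|R_m\|\le C\t_m,\qquad\|(I-\E_j)R_m\|&\le C2^{m-j}\t_m,\label{f33}\\
\|\E_jR_m\E_j\|&\le C2^{j-m}\t_m,\quad m>j.\label{f34}
\end{align}
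Moreover,
\begin{equation}\label{f35}
\|R_mf_j-f_jR_m1\|_2\le C2^{(j-m)/2}\t_m\|f_j\|_2,\quad m>j,
\end{equation}
and for every cube $Q$ of generation $j$,
\begin{equation}\label{f36}
\int_Q|(I-\E_j)R(f1_{E\setminus Q})|^2\,d\mu\le C\t_*^2\|f\|_\infty^2\,\mu(Q).
\end{equation}
\end{lemma}

\begin{proof}
Schur's test gives \eqref{f33}, because $\s_j\le2^{m-j}\s_m$ for $j\ge m$.

Let $m>j$. On $Q$, the functions $R_m(f1_{E\setminus Q})$ and $R_mf_j-f_jR_m1$ vanish outside the layer \eqref{f32}. They are bounded by $C\t_m$ times the supremum of $|f|$, respectively $|f_j|$, over at most $C$ cubes of generation $j$ near $Q$. This gives \eqref{f35}. It also gives \eqref{f34}, since $\int_QR_m1_Q\,d\mu=0$. For \eqref{f36}, use the same observation when $m>j$, and use \eqref{f33} in $L^\infty$ when $m\le j$.
\end{proof}

By \eqref{f33} and \eqref{f34},
\begin{equation}\label{f37}
|D_jb|\le\beta_j:=C\sum_{m\ge0}2^{-|j-m|}\t_m,\qquad\beta_j\le C\t_*,\qquad\sum_j\beta_j^2\le C\Sigma^2.
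\end{equation}
We use Azuma's inequality in the following form: a martingale $X_j$ with $X_0=0$ and $|X_j-X_{j-1}|\le c_j$ satisfies
\begin{equation}\label{f38}
\bigl\|\sup_j|X_j|\bigr\|_p\le C\sqrt p\,\Bigl(\sum c_j^2\Bigr)^{1/2},\qquad p\ge2.
\end{equation}
In particular, $\|b\|_p\le C\sqrt p\,\Sigma$.

Call an index $i$ {\it open} if $i=0$ or $\t_i\ge2^{-(d-s)/2}\t_{i-1}$. In the latter case $\s_i\le2^{-(d+s)/(2s)}\s_{i-1}$, so the gap $\s_{i-1}-2\s_i$ is at least $c\s_{i-1}$. The next lemma adapts a corner estimate from \cite[Section 5]{T} to cubes which may touch.

\begin{lemma}\label{le32}
Let $i$ be open, $j\ge i$, and $S_i=\t_i+\dots+\t_j$. Then, with $b_{-1}=0$,
$$
\|b_{j+1}-b_{i-1}\|_2\ge2^{-d(j-i)/2}(c_1S_i-C_1\pi_{i-1}).
$$
\end{lemma}

\begin{proof}
Suppose that $i\ge1$, and put $g=\s_{i-1}-2\s_i$. Split $K=K'+K''$, where $K'(x)=K(x)\vartheta(2|x|/g)$, and split $b=b'+b''$ accordingly. Let $\widehat Q$ be a cube of generation $i-1$. By \eqref{f31}, the oscillation of $b''$ on $\widehat Q$ is at most $C\pi_{i-1}$.

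Let $v+[0,\s_i]^d$ be the child of $\widehat Q$ with the largest coordinates. Put $Q_k=v+[0,\s_k]^d$ for $k\ge i$, and $Q=Q_{j+1}$. We claim that for every cube $Q'$ of generation $j+1$, each coordinate of $\int_Q\int_{Q'}K'(y-x)\,d\mu(y)\,d\mu(x)$ is nonnegative. Consider the $l$-th projections of $Q$ and $Q'$. If they coincide, the $l$-th coordinate is zero, as one sees by exchanging $x_l$ and $y_l$. If that of $Q'$ lies to the right, the integrand is nonnegative. If it lies to the left, then $y_l\le v_l-g$ and $K'(y-x)=0$.

For $i\le k\le j$, take the child of $Q_k$ opposite to $Q_{k+1}$. If $y$ belongs to it and $x\in Q$, the sum of the coordinates of $K(y-x)$ is at least $|y-x|^{-s}\ge c\s_k^{-s}$. Also $|K''|\le C\s_{i-1}^{-s}$. Hence the sum of the coordinates of $b'$ has mean at least $cS_i-C\t_{i-1}$ on $Q$. The same argument with reversed signs applies to the reflection of $Q$ in the center of $\widehat Q$.

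So $b_{j+1}$ takes two values on $\widehat Q$ at distance at least $cS_i-C\pi_{i-1}$ from each other, each on a fraction $2^{-d(j-i+2)}$ of $\widehat Q$. It remains to sum over $\widehat Q$. For $i=0$, argue in the same way with $\widehat Q=[0,\s_0]^d$, $v=0$ and $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th21}]
We choose a small $\delta\in(0,1)$, then $0<\alpha\le\frac12\min(1,d-s)$ with $2^\alpha(1-\delta/4)<1$, and then a large integer $N$. As in \cite[Lemma 5.2]{EV}, call $j$ {\it good} if $\t_m\le2^{\alpha(j-m)}\t_j$ for all $m\le j$. Good indices are open. For any $j$, an index $m\le j$ maximizing $2^{\alpha m}\t_m$ is good, and $\t_j\le2^{-\alpha(j-m)}\t_m$. Therefore $\Sigma^2\le C\sum_{j\text{ good}}\t_j^2$.

Let $j$ be good. We claim that $\pi_{i-1}\le\delta S_i$ for some $i\ge0$ in $[j-N,j]$. If $j\le N$, take $i=0$. If $j>N$ and the claim fails, the numbers $U_i=S_i+\pi_{i-1}$ satisfy $U_i-U_{i+1}=\pi_{i-1}/2\ge\delta U_i/4$ for $j-N\le i<j$. Then
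$$
\t_j\le U_j\le(1-\delta/4)^NU_{j-N}\le(1-\delta/4)^N(N+C)2^{\alpha N}\t_j,
$$
which is false for large $N$.

Let $k$ be the first open index in $[i,j]$. The densities decay geometrically from $i-1$ to $k-1$, so $S_i-S_k\le C\pi_{i-1}$ and $\pi_{k-1}\le C\pi_{i-1}$. For small $\delta$ we get $c_1S_k-C_1\pi_{k-1}\ge c_1S_i/2\ge c_1\t_j/2$. Lemma \ref{le32} now gives
$$
\t_j^2\le C\sum_{l=\max(0,j-N)}^{j+1}\|D_lb\|_2^2.
$$
Summing over good $j$, we obtain $\Sigma\le C\|b\|_2$. The last assertion of the theorem follows from $\|b\|_4\le C\|b\|_2$ and the Paley--Zygmund inequality.
\end{proof}

\section{Proof of Theorem \ref{th22}}

Theorems \ref{th22} and \ref{th23} are invariant under dilations. {\it In Sections 4--6 we dilate $E$ so that $\|b\|_2^2=d$.} Then $\Sigma\approx1$ and $\t_*\approx\e$. Put
$$
t_j=\frac{\|b_j\|_2^2}d,\qquad\tau_j=t_j-t_{j-1}\le\beta_j^2,\qquad A_j=\E_{j-1}(D_jb\otimes D_jb).
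$$
The numbers $t_j$ increase from $0$ to $t_\infty=1$. Define
\begin{equation}\label{f41}
P_lf=\sum_{j=1}^l\bigl[f_{j-1}D_jb-\E_{j-1}(D_jf\,D_jb)\bigr],\qquad P=P_\infty.
\end{equation}
Thus $P$ is the paraproduct $\Pi f=\sum f_{j-1}D_jb$ minus its coordinatewise transpose, and $P_l=\E_lP\E_l$. The next lemma is the decomposition from the $T(1)$ theorem \cite{DJ}. The point is that the remainder is small.

\begin{lemma}\label{le41}
For $p\ge2$ and $j\ge0$,
\begin{gather}
\|(R-P)f\|_2\le C\e\|f\|_2,\qquad\|(R-P)f\|_p\le Cp\,\e\|f\|_\infty,\label{f42}\\
\Bigl\|P_jf-\sum_{m\le j}R_mf\Bigr\|_2\le C\e\|f\|_2.\label{f43}
\end{gather}
\end{lemma}

\begin{proof}
Write $R=\sum_{i,j}D_jRD_i$. By \eqref{f33} and \eqref{f34}, $\|D_jRD_j\|\le C\e$. If $i<j$ and $u=D_if$, then \eqref{f33} and \eqref{f35} give
\begin{align*}
\|D_jRu-uD_jb\|_2&\le\sum_m\|D_j(R_mu-uR_m1)\|_2\\
&\le C\e\sum_m\min(2^{m-j},2^{(i-m)/2})\|u\|_2\le C\e\,2^{(i-j)/3}\|u\|_2.
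\end{align*}
So the part of $R$ with $i<j$ differs from $\Pi$ by at most $C\e$ in norm. The part with $i>j$ is minus its transpose. This proves the $L^2$ estimate.

Let $Q$ be a cube of any generation. The function $P(f1_{E\setminus Q})$ is constant on $Q$. Applying the $L^2$ estimate to $f1_Q$ and using \eqref{f36}, we see that $(R-P)f$ has martingale BMO norm at most $C\e\|f\|_\infty$. Its mean obeys the same bound, and the John--Nirenberg inequality completes \eqref{f42}.

Finally, \eqref{f33}, its transpose and \eqref{f34} show that $\|\E_jR\E_j-\sum_{m\le j}R_m\|\le C\e$. This gives \eqref{f43}.
\end{proof}

\begin{lemma}\label{le42}
For $0\le i<j\le\infty$ we have, pointwise,
$$
\bigl|\E_i[(b_j-b_i)\otimes(b_j-b_i)]-(t_j-t_i)I\bigr|\le C\e.
$$
\end{lemma}

\begin{proof}
On a cube $Q$ of generation $i$ we have $b_j-b_i=B+U$, where $B=\E_jR1_Q$, and $\E_i|U|^2\le C\e^2$ by \eqref{f36}. The matrix $\E_i(B\otimes B)$ commutes with all symmetries of the cube, so it equals $aI$. By translation, $a$ does not depend on $Q$. Since $\E_i|b_j-b_i|^2\le C$, the conditional covariance of $b_j-b_i$ is within $C\e$ of $aI$. Taking the trace and integrating, we find that $|a-(t_j-t_i)|\le C\e$.
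\end{proof}

Put $\eta=\e^{1/3}$. By \eqref{f37} we can choose $0=j_0<j_1<\dots<j_N=\infty$, with $N\le C\eta^{-2}$, so that $\sum\beta_j^2\le C\eta^2$ over each {\it block} $j_{k-1}<j\le j_k$. For $j$ in this block we write $j'=j_{k-1}$. A colon denotes the scalar product of matrices.

\begin{lemma}\label{le43}
Let $H_j$ be matrix functions, constant on the cubes of generation $j$, with $|H_j|\le M$. Let $\Xi_j=A_j$ for all $j$, or $\Xi_j=D_jb\otimes D_jb$ for all $j$. Then for $p\ge2$,
$$
\Bigl\|\sup_l\Bigl|\sum_{j=1}^lH_{j-1}:(\Xi_j-\tau_jI)\Bigr|\Bigr\|_p
\le CM\sqrt p\,\eta+C\sum_j\beta_j^2\|H_{j-1}-H_{j'}\|_p.
$$
\end{lemma}

\begin{proof}
The last term accounts for replacing $H_{j-1}$ by $H_{j'}$. After this replacement, the sum over any part of a block is at most $CM\eta^2$. The sum $V_k$ over the whole $k$-th block satisfies $|\E_{j_{k-1}}V_k|\le CM\e$ by Lemma \ref{le42}, and $N\e\le C\eta$. Apply \eqref{f38} to the martingale with differences $V_k-\E_{j_{k-1}}V_k$.
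\end{proof}

\begin{proof}[Proof of \eqref{f21}]
Let $\phi$ have derivatives up to order four bounded by $M$, and let $u(x,t)$ be the expectation of $\phi(x+\sqrt{1-t}\,Z)$. Since $u_t+\frac12\Delta u=0$, Taylor's formula gives
$$
\int[u(b_j,t_j)-u(b_{j-1},t_{j-1})]\,d\mu=\int H_{j-1}:(A_j-\tau_jI)\,d\mu+O(M\beta_j^3),
$$
where $H_j=\frac12\nabla^2u(b_j,t_j)$. Here $\|H_{j-1}-H_{j'}\|_2\le CM\eta$. By Lemma \ref{le43}, $|\int\phi(b)\,d\mu-u(0,0)|\le CM\eta$.

Now approximate $1_V$ from above and below by functions smoothed at scale $r\le1$. The $r$-neighborhood of the boundary of a convex set has Gaussian measure at most $Cr$. The total error is at most $C(r+\eta r^{-4})$, and we take $r=\eta^{1/5}$.
\end{proof}

\begin{proof}[Proof of \eqref{f22}]
If $\s_j\le r<\s_{j-1}$ (with $\s_{-1}=\infty$), Schur's test shows that the operator truncated at $r$ is within $C\e$ of $\sum_{m\le j}R_m$. So $\pmb|\mathfrak R^s_\mu\pmb|=\|P\|+O(\e)$ by \eqref{f43}.

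Put $f^k=f_{j_k}$, $X_k=b_{j_k}-b_{j_{k-1}}$, and
$$
\Phi_0=0,\qquad\Phi_k=\Phi_{k-1}+f^{k-1}X_k-\E_{j_{k-1}}(f^kX_k).
$$
The function $\Pi f-\sum_kf^{k-1}X_k=\sum_j(f_{j-1}-f_{j'})D_jb$ has norm at most $C\eta\|f\|_2$. By transposition, $\|Pf-\Phi_N\|_2\le C\eta\|f\|_2$.

By Lemma \ref{le42}, the matrices $B_k=\E_{j_{k-1}}(X_k\otimes X_k)$ satisfy $(q_k-C\e)I\le B_k\le q_kI$, for numbers $0<q_k\le C\eta^2$ with $\sum q_k=1+O(\eta)$. Set
$$
u_k=\eta+q_1+\dots+q_k,\qquad a_k=\|f^k\|_2^2,\qquad y_k=\|\Phi_k\|_2^2.
$$
In the step from $k-1$ to $k$ we write $q,u,a,y$ for $q_k,u_{k-1},a_{k-1},y_{k-1}$.

We claim that $y_k\le(d+1)u_ka_k$. By orthogonality and the Cauchy--Schwarz inequality,
$$
y_k\le\bigl(\sqrt y+\sqrt{q(a_k-a)}\bigr)^2+dqa.
$$
If $y\le(d+1)ua$, then $2\sqrt{yq(a_k-a)}\le qa+(d+1)u(a_k-a)$. So $y_k\le(d+1)ua_k+qa_k+dqa$, and the claim follows by induction. Thus $\|P\|^2\le d+1+C\eta$.

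For the opposite estimate take $f^0=1$ and $f^k=f^{k-1}-\l\,\Phi_{k-1}\cdot X_k$, where $\l=1/((d+1)u)$. Then $\l y\le a$, and
$$
a_k\le a+\l^2qy,\qquad y_k\ge y+(q-C\e)(2\l y+da).
$$
Therefore the nonnegative numbers $\delta_k=(d+1)u_ka_k-y_k$ satisfy
$$
\delta_k\le(1+q\l)\delta_{k-1}+(q^2/u+C\e)a_N,\qquad\delta_0\le(d+1)\eta\,a_N.
$$
Since $q\l\le q/(2u)$ and $\sum q_k/u_{k-1}\le\log(1/\eta)+C$, the product of all the factors $1+q\l$ is at most $C\eta^{-1/2}$. Also $\sum_k(q_k^2/u_{k-1}+C\e)\le C\eta$. Hence $\delta_N\le C\eta^{1/2}a_N$, and $\|P\|^2\ge d+1-C\eta^{1/2}$.
\end{proof}

\section{The capacity $\g_s$: the estimate from above in Theorem \ref{th23}}

We first recall some facts about \eqref{f23}. It is solvable in smooth bounded domains \cite{K,O}. Exhaust $G$ by such domains, and let $w$ be the decreasing limit of their solutions. Comparison with inscribed balls, and with the solution $\sqrt2/x_1$ in supporting half-spaces, gives the first pair of inequalities below. Interior elliptic estimates then give the rest:
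\begin{equation}\label{f51}
\sqrt2\le w(x)\dist(x,\partial G)\le\omega_d,\qquad|\nabla^kw|\le Cw^{k+1},\quad k\le3.
\end{equation}
For $0<\l<1$ the function $\l w(\l x)$ is a bounded solution in $G$. Comparison with such dilates shows that $w=w_G$ is the only positive solution of \eqref{f23}. We denote by $|x|_G$ the Minkowski functional of $G$.

Below, $L_0$ is a sufficiently large constant.

\begin{lemma}\label{le51}
Let $L\ge L_0$, $\e\le L^{-40}$ and $t_J\ge1/2$. Suppose that $h$ is real, $|h|\le L$, and $\|(|P_jh|_G-1)_+\|_2\le L\e$ for $j\le J$. Then
$$
w(0)\int h\,d\mu\le t_J^{-1/2}+C/L.
$$
\end{lemma}

\begin{proof}
Let $\l=1-1/L$. Multiply $\l w(\l x)$ by a cutoff which equals $1$ near $\overline G$ and vanishes at distance $c/L$ from $G$. We obtain a function $v$ on $\R^d$ with
$$
|\nabla^kv|\le CL^{k+1}\quad(0\le k\le3),\qquad|\Delta v(x)-v(x)^3|\le CL^4(|x|_G-1)_+.
$$
Put $F_j=P_jh$ and $Y_j=h_jv(F_j)$. Then $|Y_j|\le CL^2$ and $|F_j-F_{j-1}|\le3L\beta_j$. Formula \eqref{f41} gives the identity
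$$
\E_{j-1}\bigl[h_j(F_j-F_{j-1})\bigr]=0.
$$
So the linear term drops out when we expand $v(F_j)$ around $F_{j-1}$. With $H_j=\frac12h_j^3\nabla^2v(F_j)$ we get
$$
\E_{j-1}Y_j-Y_{j-1}=H_{j-1}:A_j+O\bigl(L^8\beta_j^3+L^5\beta_j^2\,\E_{j-1}|D_jh|\bigr).
$$
The $L^1$ norms of the remainders add up to at most $CL^8\e$.

We have $|H_j|\le CL^6$ and $|H_{j-1}-H_{j'}|\le CL^7(|h_{j-1}-h_{j'}|+|F_{j-1}-F_{j'}|)$. Orthogonality and the Cauchy--Schwarz inequality give $\|F_{j-1}-F_{j'}\|_2\le CL\eta$ and
$$
\sum_j\beta_j^2\|h_{j-1}-h_{j'}\|_2\le C\eta^2\sum_k\|h_{j_k}-h_{j_{k-1}}\|_2\le CL\eta.
$$
Moreover, $\|\tr H_j-\frac12Y_j^3\|_1\le CL^8\e$ for $j\le J$. By Lemma \ref{le43}, the functions
$$
e_l=\sum_{j=1}^l\bigl(\E_{j-1}Y_j-Y_{j-1}-\tfrac12\tau_jY_{j-1}^3\bigr),\qquad l\le J,
$$
satisfy $\|e_l\|_1\le CL^8\eta$.

Put $\widetilde Y_j=Y_j-e_j$, so that $\E_{j-1}\widetilde Y_j=\widetilde Y_{j-1}+\frac12\tau_jY_{j-1}^3$. Integrate this over the set $\{\widetilde Y_{j-1}>0\}$. Where exactly one of $Y_{j-1}$, $\widetilde Y_{j-1}$ is positive, we have $|Y_{j-1}|\le|e_{j-1}|$. Hence
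$$
\int(\widetilde Y_j)_+\,d\mu\ge\int(\widetilde Y_{j-1})_+\,d\mu+\frac{\tau_j}2\int(Y_{j-1})_+^3\,d\mu-CL^{12}\eta\,\tau_j.
$$
Note that $L^{12}\eta\le1/L$. By Jensen's inequality, the numbers $u_l=\int(Y_l)_+\,d\mu$ satisfy
$$
u_l\ge x_l:=u_0-\frac CL+\frac12\sum_{j=1}^l\tau_ju_{j-1}^3,\qquad l\le J.
$$
If $x_0\le0$, we are done. Otherwise $x_j\ge x_{j-1}(1+\frac12\tau_jx_{j-1}^2)$, whence $x_j^{-2}\le x_{j-1}^{-2}-\tau_j+CL^4\tau_j^2$. Summing, we get $x_0^{-2}\ge t_J-CL^4\e^2$. It remains to recall that $Y_0=\l w(0)\int h\,d\mu$.
\end{proof}

To pass from distributions to functions we use three known facts, valid for $0<s<d$.
\begin{enumerate}
\item[(i)] $\g_s(F)\le C(\operatorname{diam}F)^s$ \cite{P1}.
\item[(ii)] $\g_s(F_1\cup F_2)\le C(\g_s(F_1)+\g_s(F_2))$ for compact $F_1,F_2$ \cite{P2}.
\item[(iii)] Let $Q$ be a cube of side $\s$. If $\phi$ is supported in $2Q$ and $|\nabla^k\phi|\le C_k\s^{-k}$ for $k\ge0$, then $\|R^s_{\phi T}\|_{L^\infty(\R^d)}\le C\|R^s_T\|_{L^\infty(\R^d)}$ \cite[Lemma 3.1]{MPV}.
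\end{enumerate}

For the cubes $Q$ of a given generation $J$, choose functions $\phi_Q$ as in (iii) with $\sum\phi_Q=1$ near $E$. By (i) and (iii), $\g_s(E)\le C2^{dJ}\s_J^s$. Since $J$ is arbitrary,
\begin{equation}\label{f52}
\g_s(E)\le C/\t_*.
\end{equation}
Fix a smooth radial probability density $\varphi$ supported in the unit ball, and put $\varphi_r(x)=r^{-d}\varphi(x/r)$.

\begin{lemma}\label{le52}
Let $T$ be a real distribution supported on $E$, with bounded $R^s_T$. Put $M=2^{dJ}\g_s(E\cap Q)\|R^s_T\|_{L^\infty(\R^d)}$, where $Q$ is any cube of generation $J$. Then there is a real function $h$ such that
$$
\int h\,d\mu=\langle T,1\rangle,\qquad|h|\le CM,\qquad\|P_jh-R^s_T*\varphi_{\s_j}\|_2\le CM\e\quad(j\le J).
$$
\end{lemma}

\begin{proof}
The cube $2Q$ meets at most $C$ cubes of generation $J$. By (ii) and (iii), $|\langle T,\phi\rangle|\le CM\mu(Q)$ for every $\phi$ as in (iii). Let $h=\langle T,\phi_Q\rangle/\mu(Q)$ on $Q$. The first two assertions follow.

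The kernel $\widetilde K=K*\varphi_{\s_j}$ satisfies
$$
|\nabla^k\widetilde K(x)|\le\frac{C_k}{(\s_j+|x|)^{s+k}},\qquad|\widetilde K(x)-K^{(j)}(x)|\le\frac{C\s_j}{(\s_j+|x|)^{s+1}}.
$$
The distribution $\phi_QT-h\mu|_Q$ annihilates constants. When we apply it to $\widetilde K(\cdot-x)$, we may therefore subtract the value of this function at the center $x_Q$ of $Q$. The result is at most $CM\mu(Q)\s_J(\s_j+|x-x_Q|)^{-s-1}$. Summing over $Q$ and using \eqref{f31}, we get $|R^s_T*\varphi_{\s_j}-\sum_{m\le j}R_mh|\le CM\e$. Now apply \eqref{f43}.
\end{proof}

\begin{proof}[Proof of the estimate from above]
For $0<\delta\le1/2$ let $J=J(\delta)$ be the first index with $t_J\ge1-\delta$. By \eqref{f37},
$$
\delta-C\e^2\le1-t_J\le C\sum_{J\le j\le n}\t_j^2+C\e^2.
$$
So if $\e^2\le c\delta$, then $J\le n$ and $\sum_{j=J}^n\t_j^2\ge c\delta$. For $Q$ of generation $J$, the set $E\cap Q$ is a corner Cantor set with densities $2^{dJ}\t_j$, $J\le j\le n$. Let $\Lambda_n$ be the supremum of $\g_s(E)\Sigma$ over all corner sets with last generation at most $n$. It is finite by \eqref{f52}, and
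\begin{equation}\label{f53}
2^{dJ}\g_s(E\cap Q)\le C\Lambda_n\delta^{-1/2}.
\end{equation}

We first show that $\Lambda_n\le C$, by comparing a set with its own pieces as in \cite{MTV}. Suppose that $\Lambda_n$ is large, and take a set with $\g_s(E)\Sigma\ge\Lambda_n/2$, normalized as usual. Then $\g_s(E)\approx\Lambda_n$, and $\e\le C/\Lambda_n$ by \eqref{f52}. There is a distribution $T$ on $E$ with $\langle T,1\rangle=3/\omega_d$ and $|R^s_T|\le C/\Lambda_n\le1$. Apply Lemma \ref{le52} with $J=J(1/2)$. By \eqref{f53}, $M\le C$. So for any sufficiently large constant $L$, Lemma \ref{le51} applies in the unit ball as soon as $\Lambda_n\ge CL^{40}$. It gives $3\le\sqrt2+C/L$, which is false for large $L$. Thus $\Lambda_n\le C$, and so $\g_s(E;G)\le C/\Sigma$.

Now let $L=\e^{-1/40}\ge L_0$, and let $T$ be supported on $E$ with $R^s_T\in\overline G$ a.e. By convexity, $R^s_T*\varphi_r\in\overline G$. Apply Lemma \ref{le52} with $J=J(1/L)$. By \eqref{f53}, $M\le C\sqrt L$, so the hypotheses of Lemma \ref{le51} hold. We conclude that
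\begin{equation}\label{f54}
w(0)\g_s(E;G)\le1+C\e^{1/40}.\qedhere
\end{equation}
\end{proof}

\section{The capacity $\g_{s,+}$: the estimate from below in Theorem \ref{th23}}

We first construct a density for which the inequality of Lemma \ref{le51} is almost an equality. We then correct it on a small set, so that the constraint holds on all of $E$, and finally pass from $E$ to $\R^d$.

\begin{lemma}\label{le61}
Let $L\ge L_0$, $\e\le L^{-40}$ and $p=L^3$. There is a function $h$ such that
$$
0\le h\le C\sqrt L,\qquad w(0)\int h\,d\mu=(1+1/L)^{-1/2},\qquad
\bigl\|(\sup_j|P_jh|_G-1)_+\bigr\|_p\le C/L.
$$
\end{lemma}

\begin{proof}
Let $\ell=\log w$, so that $|\nabla^k\ell|\le Cw^k$ for $1\le k\le3$. We define a martingale $h_j$ recursively, together with the sums $F_j$ given by \eqref{f41} and the functions $Y_j=h_jw(F_j)$. Start from $F_0=0$ and $Y_0=(1+1/L)^{-1/2}$. Let $\zeta$ be the first $j$ with $w(F_j)\ge L^3$ or $Y_j\ge2\sqrt L$. Put
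$$
h_j=h_{j-1}\bigl(1-h_{j-1}\nabla\ell(F_{j-1})\cdot D_jb\bigr)\quad(j\le\zeta),\qquad h_j=h_\zeta\quad(j>\zeta).
$$
For $j\le\zeta$ we then have
\begin{equation}\label{f61}
F_j-F_{j-1}=h_{j-1}D_jb+h_{j-1}^2A_j\nabla\ell(F_{j-1}).
\end{equation}
Both $|h_j/h_{j-1}-1|$ and $w(F_{j-1})|F_j-F_{j-1}|$ are at most $CY_{j-1}\beta_j\le C\sqrt L\,\e$. By induction and \eqref{f51}, for $j\le\zeta$ we have $0<h_j\le C\sqrt L$, and $F_j$ lies in the convex set $G'=\{x\in G:\dist(x,\partial G)\ge cL^{-3}\}$. Also $w\approx w(F_{j-1})$ on the segment $[F_{j-1},F_j]$. Let $h=\lim h_j$, so that $P_jh=F_j$.

Expand $\log Y_j=\log h_j+\ell(F_j)$ by Taylor's formula. The terms linear in $D_jb$ cancel, and for $j\le\zeta$ we obtain
$$
\log\frac{Y_j}{Y_{j-1}}=\frac{Y_{j-1}^2}2\bigl[H(F_{j-1}):(D_jb\otimes D_jb)+\widehat H(F_{j-1}):A_j\bigr]+O(Y_{j-1}^3\beta_j^3),
$$
where
$$
H=w^{-2}(\nabla^2\ell-\nabla\ell\otimes\nabla\ell),\qquad\widehat H=2w^{-2}\,\nabla\ell\otimes\nabla\ell.
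$$
These matrices are bounded by $C$ and are $CL^3$-Lipschitz on $G'$. Moreover, $\tr(H+\widehat H)=w^{-3}\Delta w=1$. The expansion shows that $Y_{j-1}^{-2}-Y_j^{-2}$ equals the expression in square brackets, up to $O(\sqrt L\,\beta_j^3)$.

By \eqref{f61} and \eqref{f38}, $\|F_{(j-1)\wedge\zeta}-F_{j'\wedge\zeta}\|_{2p}\le CL\sqrt p\,\eta$. Lemma \ref{le43}, applied to $H(F_{j\wedge\zeta})$ and to $\widehat H(F_{j\wedge\zeta})$, now yields
$$
\Bigl\|\sup_{l\le\zeta}\bigl|Y_l^{-2}-(1+1/L-t_l)\bigr|\Bigr\|_{2p}\le CL^4\sqrt p\,\eta.
$$
On the set $B=\{\zeta<\infty,\ Y_\zeta\ge2\sqrt L\}$ this supremum is at least $3/(4L)$. So $\mu(B)^{1/(2p)}\le CL^5\sqrt p\,\eta$. On $\{\zeta<\infty\}\setminus B$ we have $h_\zeta\le2L^{-5/2}$.

Finally, $F_j\in G$ for $j\le\zeta$, while $F_j=F_\zeta+h_\zeta(b_j-b_\zeta)$ for $j>\zeta$. By H\"older's inequality and \eqref{f38},
$$
\bigl\|(\sup_j|F_j|_G-1)_+\bigr\|_p\le C\sqrt p\,\bigl(L^{-5/2}+L^{11/2}\sqrt p\,\eta\bigr)\le C/L.\qedhere
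$$
\end{proof}

The next lemma rests on duality, in the manner of Davie and \O ksendal \cite{DO}. Their argument loses a constant factor. We avoid this loss by choosing the height of the Calder\'on--Zygmund decomposition suitably.

\begin{lemma}\label{le62}
Let $p\ge2$ and $0\le h\le M$. Put
$$
X=(\sup_j|P_jh|_G-1)_+,\qquad\kappa=\|X\|_p+Mp^{-1/2}+Mp\,\e.
$$
Then there is a function $\chi:E\to[0,1]$ with $\int(1-\chi)\,d\mu\le C2^{-p}$ and $|R(\chi h)|_G\le1+C\kappa$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Let $|\xi|^*=\sup_{x\in G}\xi\cdot x$. It suffices to prove the following: for each $\Psi\in L^2(\mu;\R^d)$ with $\|\Psi\|_1=1$, there is a set $\Omega$ with $\mu(\Omega)\le C_22^{-p}$ such that $f=h1_{E\setminus\Omega}$ satisfies
\begin{equation}\label{f62}
\int\Psi\cdot Rf\,d\mu\le\int|\Psi|^*\,d\mu+C\kappa.
\end{equation}
Indeed, the right side is at most $(1+C_3\kappa)\int|\Psi|^*d\mu$. So no functional strictly separates the weakly compact convex set $\{R(\chi h):0\le\chi\le1,\ \int(1-\chi)\,d\mu\le C_22^{-p}\}$ from the closed convex set $\{u:|u|_G\le1+C_3\kappa\}$ in $L^2$. Hence these sets meet.

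{\bf Step 1: the decomposition.} For a cube $Q$ of generation $j$, let $Q^*$ be its closed $2\s_j$-neighborhood, and put $\psi_j=\mu(Q)^{-1}\int_{Q^*}|\Psi|\,d\mu$ on $Q$. Then $\psi_0=1$, $\psi_j\le2^d\psi_{j-1}$ and $\int\psi_j\,d\mu\le C$. The function
$$
\rho(\Lambda)=\frac1\Lambda\sum_{j\ge1}\beta_j^2\int_{\{\psi_{j-1}\le\Lambda\}}\psi_{j-1}^2\,d\mu
$$
satisfies $\int_0^\infty\rho(\Lambda)\,d\Lambda/\Lambda=\sum\beta_j^2\int\psi_{j-1}\,d\mu\le C$. So we can fix $\Lambda\in[2^p,4^p]$ with $\rho(\Lambda)\le C/p$.

Let $\zeta$ be the first $j$ with $\psi_j>\Lambda$. The set $\Omega=\{\zeta<\infty\}$ is a union of stopping cubes $S$. Vitali's covering argument, applied to the sets $S^*$ with $S$ inside a given cube of generation $j$, shows that
\begin{equation}\label{f63}
\E_j1_\Omega\le C\psi_j/\Lambda\quad\text{on }\{j<\zeta\}.
\end{equation}
In particular, $\mu(\Omega)\le C/\Lambda$. Let $g$ be equal to $\Psi$ outside $\Omega$ and to the mean of $\Psi$ on each stopping cube. Then $\|g\|_1\le1$ and $|g|\le2^d\Lambda$. Hence $\|g\|_2^2\le C\Lambda$ and $\|g\|_{p/(p-1)}\le C$.

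{\bf Step 2: the function $\Psi-g$.} Let $S$ be a stopping cube of generation $j$, and put $I_m=|\int_S(\Psi-g)\cdot R_mf\,d\mu|$. For $m\le j$, \eqref{f33} gives $I_m\le CM\e\,2^{m-j}\int_S|\Psi|\,d\mu$.

For $m>j$, only the values $f(y)$ with $y\notin\Omega$ and $\dist(y,S)\le2\s_{m-1}$ matter. For such $y$ we have $\psi_{m-1}(y)\le\Lambda$, so
$$
\int|K_m(y-x)|\,|\Psi(x)-g(x)|\,d\mu(x)\le C\Lambda\t_m.
$$
By \eqref{f32}, $I_m\le CM\e\,2^{j-m}\Lambda\mu(S)$. Summing over $m$ and $S$, we get $|\int(\Psi-g)\cdot Rf\,d\mu|\le CM\e$.

{\bf Step 3: the function $g$.} By \eqref{f42}, $|\int g\cdot(R-P)f\,d\mu|\le CMp\,\e$. Let $P_\zeta$ be the sum \eqref{f41} restricted to $j\le\zeta$, and let $u=h1_\Omega$. Since $f$ vanishes on the stopping cubes, $Pf=P_\zeta f=P_\zeta h-P_\zeta u$. By Jensen's and H\"older's inequalities,
$$
\int g\cdot P_\zeta h\,d\mu\le\int|g|^*(1+X)\,d\mu\le\int|\Psi|^*\,d\mu+C\|X\|_p.
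$$
On the set $\{j\le\zeta\}$ we have $|g_{j-1}|\le\psi_{j-1}\le\Lambda$, and $u_{j-1}\le CM\psi_{j-1}/\Lambda$ by \eqref{f63}. Also $\|u\|_2\le CM\Lambda^{-1/2}$. Therefore
\begin{align*}
\Bigl|\int g\cdot P_\zeta u\,d\mu\Bigr|
&\le\|g\|_2\Bigl\|\sum_{j\le\zeta}u_{j-1}D_jb\Bigr\|_2+\|u\|_2\Bigl\|\sum_{j\le\zeta}g_{j-1}\cdot D_jb\Bigr\|_2\\
&\le CM\rho(\Lambda)^{1/2}\le CMp^{-1/2}.
\end{align*}
Together with Step 2, this proves \eqref{f62}.
\end{proof}

The last lemma is a maximum principle with a small error. Its proof is the doubling ball argument from Cotlar's inequality in \cite{NTV}.

\begin{lemma}\label{le63}
If $0\le f\le M$ and $|Rf|_G\le A$ $\mu$-a.e., then $|R^s_{f\mu}(x)|_G\le A+CM\e$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
We may assume that $\nu=f\mu\ne0$. By \eqref{f31}, $\Theta(r):=r^{-s}\nu(B(x,r))\le CM\e$. Given $r_0>0$, let $r$ be the least of the numbers $4^kr_0$, $k\ge0$, with $\Theta(4r)<2\Theta(r)$. Put $B=B(x,4r)$. The values $\Theta(4^kr_0)$ grow geometrically up to $r$, so
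$$
\int_{B\setminus B(x,r_0)}|y-x|^{-s}\,d\nu(y)\le CM\e.
$$
Let $\phi(y)=\vartheta(|y-x|/r)$. Then $\nu(B)\le C\int\phi\,d\nu$, and by antisymmetry and \eqref{f31},
$$
\Bigl|\int\phi\,R^s_{\nu|_B}\,d\nu\Bigr|\le\frac Cr\int_B\int_B|y-z|^{1-s}\,d\nu(y)\,d\nu(z)\le CM\e\int\phi\,d\nu.
$$
The Riesz transform of $\nu|_{\R^d\setminus B}$ oscillates by at most $CM\e$ on $B(x,2r)$. So the transform of $\nu$ at $x$, truncated at $r_0$, is within $CM\e$ of the mean of $Rf$ with respect to $\phi\nu$. Use the convexity of $|\cdot|_G$ and let $r_0\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th23}]
First take $h=1$ and a large constant $p$. Then $P_jh=b_j$, and Lemmas \ref{le62} and \ref{le63} give a measure $\chi\mu$ of mass at least $1/2$ with $|R^s_{\chi\mu}|_G\le C$. So $\g_{s,+}(E;G)\ge c/\Sigma$. Together with Section 5, this shows that $\Gamma\approx\Sigma^{-1}$. It also proves \eqref{f24} when $\e>L_0^{-40}$.

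Now let $L=\e^{-1/40}\ge L_0$, and take $h$ and $p$ from Lemma \ref{le61}. In Lemma \ref{le62} we have $M=C\sqrt L$ and $\kappa\le C/L$. By Lemma \ref{le63}, the measure $\chi h\mu/(1+C/L)$ is admissible. Its mass is at least $(1-C/L)/w(0)$. Hence
$$
w(0)\g_{s,+}(E;G)\ge1-C\e^{1/40}.
$$
Since $\g_{s,+}\le\g_s$ and $\|R^s_\mu\|_2=\sqrt d$, this and \eqref{f54} prove \eqref{f24}.
\end{proof}

\section{Applications}

Let $E_n^\l$ be the corner set with $\s_j=\l^j$, and let $E^\l=\bigcap_nE_n^\l$. The set $E^\l$ has dimension $s$ when $\l=\l_0:=2^{-d/s}$. Let $\mu_\infty$ be the natural probability measure on $E^{\l_0}$. Put
$$
k(x,y,z)=K(y-x)\cdot K(z-x)+K(x-y)\cdot K(z-y)+K(x-z)\cdot K(y-z),
$$
and let $\varkappa=\frac13\iiint k\,d\mu_\infty^3$, where the integral is taken over the triples which do not lie in a single cube of the first generation.

\begin{corollary}\label{co71}
We have $0<\varkappa<\infty$, and
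$$
\lim_{n\to\infty}\sqrt n\,\g_s(E_n^{\l_0})
=\lim_{\l\downarrow\l_0}\frac{\g_s(E^\l)}{\sqrt{1-(\l_0/\l)^{2s}}}
=\frac1{\omega_d}\sqrt{\frac d\varkappa}.
$$
The same holds for $\g_{s,+}$.
\end{corollary}

\begin{proof}
Let $\l\ge\l_0$ stay away from $1/2$, and put $q=(\l_0/\l)^{2s}$, so that $\t_j^2=q^j\le1$. Let $v_n=\|R^s_\mu\|_2^2=\frac13\iiint k\,d\mu^3$, where $\mu$ is the measure on $E_n^\l$. By scaling, $v_n=qv_{n-1}+\varkappa_n(\l)$, where $\varkappa_n(\l)$ is the contribution of the triples not lying in a single cube of the first generation.

In such a triple one point, say $z$, is at distance at least $c$ from the other two. Then $|k|\le C(1+|x-y|^{1-s})$. By \eqref{f31}, the triples with $|x-y|<r$ contribute $O(r+r^s)$, uniformly in $n$ and $\l$. Weak convergence of the measures now shows that $\varkappa_n(\l)$ tends to a continuous function $\varkappa(\l)$, with $\varkappa(\l_0)=\varkappa$.

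For $\l=\l_0$ we get $v_n/n\to\varkappa$. So $\varkappa>0$ by Theorem \ref{th21}, and the first limit follows from Theorem \ref{th23}.

For $\l>\l_0$ we get $v_n\to\varkappa(\l)/(1-q)$ and $\e^2\to1-q$. Weak limits of admissible measures are admissible, so
$$
\lim_n\g_{s,+}(E_n^\l)\le\g_{s,+}(E^\l)\le\g_s(E^\l)\le\lim_n\g_s(E_n^\l).
$$
Apply Theorem \ref{th23} to both ends and let $\l\downarrow\l_0$.
\end{proof}

\begin{thebibliography}{JNRT}

\bibitem[CDMV]{CDMV} J.~Cuf\'i, J.~J.~Donaire, P.~Mattila and J.~Verdera, {\it Existence of principal values of some singular integrals on Cantor sets, and Hausdorff dimension}, arXiv:2306.05015.

\bibitem[DT]{DT} D.~D\c abrowski and X.~Tolsa, {\it The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, preprint.

\bibitem[DJ]{DJ} G.~David and J.-L.~Journ\'e, {\it A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. {\bf 120} (1984).

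\bibitem[D\O]{DO} A.~M.~Davie and B.~\O ksendal, {\it Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. {\bf 149} (1982).

\bibitem[ENV]{ENV} V.~Eiderman, F.~Nazarov and A.~Volberg, {\it Vector-valued Riesz potentials: Cartan-type estimates and related capacities}, Proc. London Math. Soc. {\bf 101} (2010); arXiv:0801.1855.

\bibitem[EV]{EV} V.~Eiderman and A.~Volberg, {\it $L^2$-norm and estimates from below for Riesz transforms on Cantor sets}, arXiv:1012.0941.

\bibitem[JNRT]{JNRT} B.~Jaye, F.~Nazarov, M.~C.~Reguera and X.~Tolsa, {\it The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. {\bf 266} (2020); arXiv:1602.02821.

\bibitem[K]{K} J.~B.~Keller, {\it On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. {\bf 10} (1957).

\bibitem[MPV]{MPV} J.~Mateu, L.~Prat and J.~Verdera, {\it The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. {\bf 578} (2005); arXiv:math/0411441.

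\bibitem[MT]{MT} J.~Mateu and X.~Tolsa, {\it Riesz transforms and harmonic Lip$_1$-capacity in Cantor sets}, Proc. London Math. Soc. {\bf 89} (2004).

\bibitem[MTV]{MTV} J.~Mateu, X.~Tolsa and J.~Verdera, {\it The planar Cantor sets of zero analytic capacity and the local $T(b)$-theorem}, J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem[NTV]{NTV} F.~Nazarov, S.~Treil and A.~Volberg, {\it Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices (1998).

\bibitem[O]{O} R.~Osserman, {\it On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. {\bf 7} (1957).

\bibitem[P1]{P1} L.~Prat, {\it Potential theory of signed Riesz kernels: capacity and Hausdorff measure}, Internat. Math. Res. Notices (2004).

\bibitem[P2]{P2} L.~Prat, {\it On the semiadditivity of the capacities associated with signed vector valued Riesz kernels}, Trans. Amer. Math. Soc. {\bf 364} (2012); arXiv:1007.2122.

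\bibitem[RT]{RT} M.~C.~Reguera and X.~Tolsa, {\it Riesz transforms of non-integer homogeneity on uniformly disconnected sets}, Trans. Amer. Math. Soc. {\bf 368} (2016); arXiv:1402.3104.

\bibitem[T]{T} X.~Tolsa, {\it Calder\'on--Zygmund capacities and Wolff potentials on Cantor sets}, J. Geom. Anal. {\bf 21} (2011); arXiv:1001.2986.

\end{thebibliography}

\end{document}
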